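\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\operatorname{Id}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Onsager-type theorem for SQG}
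\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface quasi-geostrophic equation; Onsager conjecture; convex integration}
\subjclass[2020]{35Q35; 35Q86; 35D30}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dai--Giri--Radu and Isett--Looi: for every $\gamma<1$, the surface quasi-geostrophic (SQG) equation has a non-zero weak solution with compact support in time and $\La^{-1}\theta\in C^0_tC^\gamma_x$. An explicit telescoping sum replaces the Newton iteration of the earlier proofs, and an identity for the harmonic extension of the stream function replaces their bilinear Fourier analysis. The induction carries no estimate on derivatives of the Reynolds stress.
\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation on $\T^2=\R^2/(2\pi\Z)^2$ is the active scalar system
\begin{equation}\label{sqg}
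\begin{cases}
\pa_t\theta+u\cdot\na\theta=0,\\
u=\na^\perp\La^{-1}\theta,
\end{cases}
\end{equation}
where $\La=(-\Delta)^{1/2}$, $\na^\perp=(-\pa_2,\pa_1)$, and $\theta$ has zero spatial mean. It models the boundary temperature of a rotating stratified fluid \cite{HPGS} and serves as a planar analogue of the 3D Euler equations \cite{CMT}.

Testing \eqref{sqg} against $\La^{-1}\theta$ shows that the Hamiltonian
\[
\mathcal H(t)=\frac12\int_{\T^2}|\La^{-1/2}\theta|^2\,dx
\]
of a smooth solution is constant. Isett and Vicol \cite{IV} extended this to weak solutions in $L^3_{t,x}$, and so to continuous ones. By analogy with Onsager's conjecture for the Euler equations, Buckmaster, Shkoller and Vicol \cite{BSV} conjectured that conservation can fail in the class $\La^{-1}\theta\in C^0_tC^\gamma_x$ for every $\gamma<1$.

Such solutions are built by the iteration that De Lellis and Sz\'ekelyhidi \cite{DLS} brought from Nash's work on isometric embeddings into fluid dynamics, and with which Isett \cite{Is} proved Onsager's conjecture in three dimensions. For SQG, the range $\gamma<4/5$ was reached in \cite{BSV} and, by another route, by Isett and Ma \cite{IM}. The full range is due to Dai, Giri and Radu \cite{DGR} and, independently, to Isett and Looi \cite{IL}. Zhao \cite{Zh} then treated more general active scalars. These three proofs all rest on the Newton--Nash iteration that Giri and Radu \cite{GR} devised for the 2D Euler equations. The purpose of this paper is to give a much shorter proof for SQG.

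\subsection{Weak solutions and the main result}
We use the notion of solution from \cite{DGR}. Write
\[
[\na^\perp\La^{-1},\na\varphi]\theta=\na^\perp\La^{-1}\cdot(\theta\na\varphi)-\na\varphi\cdot\na^\perp\La^{-1}\theta .
\]

\begin{defn}\label{def.weak}
We call $\theta\in L^2_{loc}(\R;\dot H^{-1/2}(\T^2))$ a weak solution of \eqref{sqg} if, for all $\varphi\in C_c^\infty(\T^2\times\R)$,
\begin{equation}\label{weak}
\int_\R\Big(\langle\theta,\pa_t\varphi\rangle-\frac12\big\langle\theta,[\na^\perp\La^{-1},\na\varphi]\theta\big\rangle\Big)\,dt=0 .
\end{equation}
\end{defn}

The quadratic term in \eqref{weak} is continuous on $\dot H^{-1/2}$; see remark \ref{rem.weak}.

\begin{thm}[Main theorem; \cite{DGR,IL}]\label{thm.main}
For each $\gamma\in[\frac12,1)$, equation \eqref{sqg} has a weak solution $\theta\not\equiv0$ with compact support in time such that $\La^{-1}\theta\in C^0_tC^\gamma_x$.
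\end{thm}

\subsection{Comparison with earlier work}
We keep the central idea of \cite{GR,DGR,IL}. Waves with different directions are switched on at different times, and a low-frequency corrector absorbs the resulting fast oscillation of the stress. Correctors of this kind go back to Cheskidov and Luo \cite{CL}. The proof becomes short for four reasons.

\begin{enumerate}
\item \emph{The corrector is an explicit finite sum.} We never solve the linearized SQG equation. We only take primitives in a fast time variable, a fixed number of times. There is no gluing, and no further family of waves is needed to remove gluing errors.
\item \emph{The nonlinearity is an average of Euler stresses.} Lemma \ref{lem.Q} expresses it through the harmonic extension of the stream function. All bilinear estimates, including the bilinear microlocal expansion, then reduce to linear ones.
\item \emph{One flow suffices.} The interaction of the corrector with the wave is already an admissible error, so the wave need not be transported by the corrected velocity. Its phase is restarted in every period of the fast time, which removes the partition of unity in time.
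\item \emph{Only the supremum of the stress is propagated.} We mollify the whole equation in space and time, and need no mollification along the flow.
\end{enumerate}

Several further ingredients are borrowed. That ordinary time derivatives can replace material ones for SQG was observed by Bulut, Huynh and Palasek \cite{BHP} and is used in \cite{IL}. Transported phases and mollifiers with vanishing moments are as in \cite{Isbook}. Lemma \ref{lem.micro} is a version of the microlocal lemma of \cite{IV}, and frequency-localized waves appear in \cite{IV,BSV}. A trace-free stress is decomposed along two directions also in \cite{IL}. Mollifying the equation so as to track no derivatives of the stress follows \cite{BDLSV}. The harmonic extension is the classical description of SQG \cite{HPGS}, and Novack \cite{No} carried out convex integration in the 3D quasi-geostrophic setting. Finally, repeated integration in a fast variable is the usual device of two-scale expansions. In related recent work, Giardi and Sz\'ekelyhidi \cite{GS} use higher-order antiderivative gains for ideal MHD, and note that their method recovers the theorem of \cite{GR} without a Newton iteration.

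Our argument uses that the velocity grows from one stage to the next. It therefore does not apply as written to the 2D Euler equations.

\subsection{Outline of the paper}
Section \ref{sec-tech} contains three elementary lemmas. Section \ref{sec-induct} states the inductive proposition and deduces theorem \ref{thm.main} from it. The perturbation is built at unit scale in section \ref{sec-pert}, and section \ref{sec-close} closes the induction by mollifying and rescaling. No result from the papers cited above is used in the proof.

\section{Preliminary harmonic analysis}\label{sec-tech}

We work on tori $\T^2_\nu=\R^2/(2\pi\nu\Z)^2$ with $\nu\ge1$, and regard functions on them as periodic functions on $\R^2$. They may also depend on the time $t$ and on a fast time $s$. The operators $\na$ and $\La$ act in $x$ only. The \emph{spectrum} of a function is the set of spatial frequencies in its Fourier series. Homogeneous symbols are set to zero at the origin.

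Let $\|f\|_N$ be the supremum of all derivatives of $f$ of order at most $N$, in all of its variables. We write
\[
f=O_0(X)\quad\text{if }\|f\|_0\lesssim X,\qquad\qquad f=O_\infty(X)\quad\text{if }\|f\|_N\lesssim X\text{ for every }N .
\]
Implicit constants may depend on the order of differentiation, on fixed symbols and cut-offs, and on the exponent $\ep$ chosen below. They never depend on $\nu$, $\la$, $\mu$, $q$ or $\la_0$.

Let $\cS$ be the two-dimensional space of symmetric trace-free $2\times2$ matrices. For vectors $v,w$ and an $\cS$-valued field $S$, put
\[
v\odot w=\tfrac12\big(v\otimes w+w\otimes v-(v\cdot w)\I\big)\in\cS,\qquad \cD S=\na^\perp\cdot\div S .
\]
The operator $\na^\perp\cdot\div$ annihilates Hessians and scalar multiples of $\I$. Hence $\cD(\na\odot\na)b=0$ for every function $b$. On mean-zero functions, $\cD$ has the right inverse $\cD^{-1}=2\Delta^{-2}(\na\odot\na^\perp)$, a homogeneous multiplier of degree $-2$.

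For smooth periodic $f$ and $g$, define
\[
Q(f,g)=\int_0^\infty\na e^{-z\La}f\odot\na e^{-z\La}g\,dz,\qquad [g]=\int_0^\infty\|\na e^{-z\La}g\|_0\,dz .
\]
The form $Q$ is symmetric and obeys the Leibniz rule.

\begin{lem}\label{lem.Q}
We have
\begin{equation}\label{Qid}
\cD Q(f,f)=\na^\perp f\cdot\na\La f,\qquad\qquad \|Q(f,g)\|_0\lesssim\|\na f\|_0\,[g].
\end{equation}
On $\T^2$ we also have
\begin{equation}\label{Qcrude}
\|Q(f,g)\|_0\lesssim\|\na f\|_0\|\na g\|_0,\qquad\qquad \|Q(f,g)\|_{L^1}\lesssim\|f\|_{\dot H^{1/2}}\|g\|_{\dot H^{1/2}} .
\end{equation}
\end{lem}

\begin{proof}
Let $F=e^{-z\La}f$, so that $\pa_zF=-\La F$. Since $\div(\na F\otimes\na F)=\Delta F\,\na F+\frac12\na|\na F|^2$,
\[
\cD(\na F\odot\na F)=-\na^\perp F\cdot\na\Delta F=-\pa_z\big(\na^\perp F\cdot\na\La F\big).
\]
Integration in $z$ gives the identity. The bound in \eqref{Qid} holds because the Poisson semigroup $e^{-z\La}$ is a contraction in $\|\cdot\|_0$. On $\T^2$, for $z\geq1$,
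\[
\|\na e^{-z\La}g\|_0\lesssim\|\na g\|_0\sum_{k\in\Z^2\setminus\{0\}}e^{-z|k|}\lesssim e^{-z}\|\na g\|_0 ,
\]
and so $[g]\lesssim\|\na g\|_0$. The last bound follows from the Cauchy--Schwarz inequality and
$\int_0^\infty\|\na e^{-z\La}f\|_{L^2}^2\,dz=\frac12\|\La^{1/2}f\|_{L^2}^2$.
\end{proof}

\begin{rem}\label{rem.weak}
Let $\theta=\La\psi$ be smooth on $\T^2$. The operator $\na^\perp\La^{-1}$ is skew-adjoint, so the commutator in \eqref{weak} is symmetric and
\[
-\frac12\big\langle\theta,[\na^\perp\La^{-1},\na\varphi]\theta\big\rangle=\int_{\T^2}\theta\,\na^\perp\psi\cdot\na\varphi\,dx=-\int_{\T^2}\varphi\,\cD Q(\psi,\psi)\,dx .
\]
Move $\cD$ onto $\varphi$ and use \eqref{Qcrude}. This shows that the left side extends to a continuous quadratic form on $\dot H^{-1/2}$.
\end{rem}

The next two lemmas rest on one fact. If $m$ is smooth and supported in $\{|\xi|\le5\}$, and $K$ is its inverse Fourier transform on $\R^2$, then for every $\la>0$
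\begin{equation}\label{kernel}
m(-i\na/\la)f(x)=\int_{\R^2}K(h)f(x-h/\la)\,dh,\qquad \int_{\R^2}(1+|h|)^N|K(h)|\,dh\lesssim\|m\|_{N+3}.
\end{equation}

\begin{lem}\label{lem.mult}
Let $m$ be smooth away from the origin and homogeneous of degree $d$, and let $z\ge0$.
\begin{enumerate}
\item[(i)] If $f$ has spectrum in $\{r/4\le|\xi|\le4r\}$, then $\|m(-i\na)e^{-z\La}f\|_0\lesssim r^de^{-rz/10}\|f\|_0$.
\item[(ii)] If $d\in\{1,2\}$, then $\|m(-i\na)e^{-z\La}f\|_0\lesssim(1+z)^{-d}\|f\|_3$ for all smooth periodic $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth $\zeta$ equal to $1$ on $\{1/4\le|\xi|\le4\}$ and supported in $\{1/5\le|\xi|\le5\}$. In case (i), the operator acts on $f$ as $r^d\tilde m(-i\na/r)$, where $\tilde m(\xi)=m(\xi)e^{-rz|\xi|}\zeta(\xi)$. As $\|\tilde m\|_3\lesssim e^{-rz/10}$, the claim follows from \eqref{kernel}.

For (ii), split $f$ into its mean and its Littlewood--Paley pieces $f_r$, $r\in2^\Z$, which satisfy $\|f_r\|_0\lesssim(1+r)^{-3}\|f\|_3$. Apply (i) to each piece and use $\sum_{r\in2^\Z}r^de^{-rz/10}(1+r)^{-3}\lesssim\min\{1,z^{-d}\}$.
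\end{proof}

\begin{lem}\label{lem.micro}
Let $\la\ge1$. Suppose that $\phi$ is real, $a=O_\infty(1)$, $\na\phi=O_\infty(1)$, and $ae^{i\la\phi}$ is periodic in $x$. If $m$ is smooth and supported in $\{|\xi|\le5\}$, then
\[
m(-i\na/\la)\big(ae^{i\la\phi}\big)=\tilde a\,e^{i\la\phi},\qquad \|\tilde a\|_N\lesssim\|m\|_{N+3},\qquad \|\tilde a-m(\na\phi)a\|_0\lesssim\la^{-1}\|m\|_5 .
\]
\end{lem}

\begin{proof}
By \eqref{kernel}, suppressing the time variables,
\[
\tilde a(x)=\int_{\R^2}K(h)\,a(x-h/\la)\exp\Big(-i\int_0^1h\cdot\na\phi(x-\sigma h/\la)\,d\sigma\Big)\,dh .
\]
Derivatives of order $N$ of the integrand are $\lesssim(1+|h|)^N|K(h)|$, which gives the first bound. Replacing $1/\la$ by $0$ turns the integral into $m(\na\phi)a$ and changes the integrand by $\lesssim\la^{-1}(1+|h|)^2|K(h)|$. This gives the second.
\end{proof}

\section{The main inductive proposition}\label{sec-induct}

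Our unknown is the stream function $\psi=\La^{-1}\theta$. In view of \eqref{Qid}, we relax \eqref{sqg} to
\begin{equation}\label{relax}
\pa_t\La\psi_q+\cD Q(\psi_q,\psi_q)=\cD R_q\qquad\text{on }\T^2\times\R,
\end{equation}
where $\psi_q$ has zero spatial mean and $R_q$ takes values in $\cS$. Given $0<\ep<1/4$ and a large integer $\la_0$, set
\[
\la_{q+1}=\lceil\la_q^{1+\ep}\rceil,\qquad A_q=\la_q^{2\ep},\qquad \de_{q+1}=\frac{A_qA_{q+1}}{\la_{q+1}},\qquad L=\lceil3/\ep^2\rceil .
\]
Here $\la_q$ is a frequency and $A_q$ is the size of the velocity. The inductive assumptions are
\begin{align}
&\|\pa_x^\alpha\pa_t^j\na\psi_q\|_0\le A_q\la_q^{|\alpha|}(A_q\la_q)^j\qquad\text{for }|\alpha|+j\le L,\label{ind-psi}\\
&\|R_q\|_0\le\de_{q+1},\label{ind-R}\\
&\psi_q\text{ and }R_q\text{ vanish for }|t|\ge2-\la_q^{-1}.\label{ind-supp}
\end{align}

\begin{prop}[Main inductive proposition]\label{prop.main}
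Let $0<\ep<1/4$, and let $\la_0$ be large enough in terms of $\ep$. Suppose that $(\psi_q,R_q)$ is a smooth solution of \eqref{relax} satisfying \eqref{ind-psi}--\eqref{ind-supp}. Then there is a smooth solution $(\psi_{q+1},R_{q+1})$ satisfying the same conditions at stage $q+1$, and
\begin{equation}\label{incr}
\la_{q+1}\|\psi_{q+1}-\psi_q\|_0+\|\na(\psi_{q+1}-\psi_q)\|_0\le A_{q+1}.
\end{equation}
\end{prop}

\subsection{Proof of the main theorem}
We may assume $\gamma>1/2$. Choose $\ep$ with $0<2\ep<1-\gamma$, and $f\in C_c^\infty(-1,1)$ with $f(0)=1$. Let
\[
\beta=\la_0^{\ep}\la_1^{2\ep-1},\qquad \psi_0=\beta f(t)\cos x_1,\qquad R_0=\beta f'(t)\,\cD^{-1}\cos x_1 .
\]
This pair solves \eqref{relax}, because $\La\psi_0=\psi_0$. Since $\beta\le1$ and $\beta=\la_0^{-\ep}\de_1$, it satisfies \eqref{ind-psi}--\eqref{ind-supp} when $\la_0$ is large. Proposition \ref{prop.main} now produces a sequence $(\psi_q,R_q)$. Interpolation in \eqref{incr} gives
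\[
\|\psi_{q+1}-\psi_q\|_{C^0_tC^\gamma_x}\lesssim\la_{q+1}^{2\ep+\gamma-1},
\]
which is summable. So $\psi_q$ converges in $C^0_tC^\gamma_x$ to a mean-zero function $\psi$ that vanishes for $|t|\ge2$. Moreover, for large $\la_0$,
\[
\|\psi-\psi_0\|_0\le\sum_{q\ge1}\la_q^{2\ep-1}\le2\la_1^{2\ep-1}<\beta=\psi_0(0,0).
\]
Hence $\theta=\La\psi$ is not identically zero.

As $\gamma>1/2$, we have $\La\psi_q\to\theta$ in $C^0_t\dot H^{-1/2}$. By remark \ref{rem.weak} and \eqref{relax}, the left side of \eqref{weak} evaluated at $\La\psi_q$ equals $-\iint\varphi\,\cD R_q\,dx\,dt$. This tends to zero, since $\|R_q\|_0\le\la_{q+1}^{4\ep-1}$. By the continuity noted in the same remark, $\theta$ satisfies \eqref{weak}. \qed

\subsection{Heuristic outline of the scheme}
This subsection is only a guide to the proof. Choose units in which the current velocity has size one and varies on unit scales of length and time. A wave with frequency $\la$ and velocity amplitude $\mu$ generates a stress of size $\de=\mu^2/\la$, so it can cancel a stress of that size. We let its direction alternate between two values, with a temporal frequency also equal to $\mu$. The old stress is then cancelled on average in time, and a corrector of size $\de/\mu=\mu/\la$ removes the oscillating remainder.

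Switching the wave on and off costs $\mu^2/\la^2$. So do the slow variation of its amplitude and the interaction of the corrector with the wave and with itself. The one remaining error is the linearized operator applied to the corrector. It has size $\de/\mu$, which is too large. However, it again has zero average in the fast time, so it can be corrected in the same way. If $\mu\ge\la^\ep$, about $1/\ep$ repetitions reduce it to $\de/\la$.

The new stress is thus $\de/\la$, or $1/\la$ in the units of the next stage. That stage can accept a stress of about $\mu^2/\la$. The induction therefore closes when $\mu$ is an arbitrarily small power of $\la$, which is the statement that $\theta$ is almost bounded.

\section{The perturbation step}\label{sec-pert}

In this section we prove the following statement, in which $\psi$ and $R$ need not satisfy any equation.

\begin{prop}\label{prop.pert}
Fix $\ep\in(0,1)$ and constants $(C_N)_{N\ge0}$. Let $\nu\geq 1$, $T>0$ and $\la^\ep\le\mu\le\la$, with $\la$ sufficiently large and $\la\nu\in\N$. Put $\de=\mu^2/\la$. Let $\psi:\T^2_\nu\times\R\to\R$ and $R:\T^2_\nu\times\R\to\cS$ be smooth, with
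\[
\|\na\psi\|_N\le C_N,\qquad \|R\|_N\le C_N\de\qquad\text{for all }N\ge0 .
\]
Assume that $\psi$ has spectrum in $\{|\xi|\le1\}$ and that $R=0$ for $|t|\ge T$. Then there are a smooth function $v$ with zero spatial mean and a smooth $\cS$-valued field $R'$, both vanishing for $|t|\ge T+1$, such that
\begin{gather}
\pa_t\La v+\cD\big(2Q(\psi,v)+Q(v,v)+R\big)=\cD R',\label{pert-eq}\\
\|\pa_x^\alpha\pa_t^jv\|_0\lesssim\mu\la^{|\alpha|-1}(\mu\la)^j\quad\text{for all }\alpha,j,\qquad\qquad \|R'\|_0\lesssim\de/\la .\label{pert-est}
\end{gather}
The threshold for $\la$ depends only on $\ep$ and $(C_N)$. The implicit constants depend only on these and on $|\alpha|+j$.
\end{prop}

We construct $v$ and $R'$ as functions of $(x,t,s)$ that are $1$-periodic in $s$, and put $s=\mu t$ at the end. Until then, the role of the time derivative is played by
\[
\pa_t^\mu=\pa_t+\mu\pa_s .
\]

\subsection{The phase}
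Let $u=\na^\perp\psi$, and define the backward flow $\Phi(x,t,\tau)\in\R^2$ by
\[
\pa_\tau\Phi=-u(\Phi,t-\tau),\qquad \Phi(x,t,0)=x .
\]
Thus $\Phi$ is the position at time $t-\tau$ of the particle that is at $x$ at time $t$, and therefore $(\pa_t+\pa_\tau+u\cdot\na)\Phi=0$. The difference $\Phi-x$ is periodic in $x$. Differentiating the ODE and using Gr\"onwall's inequality, we find that $\Phi-x=O_\infty(1)$ for $0\le\tau\le1$. Consequently, for $0\le s\le1$,
\[
\Phi(x,t,s/\mu)-x=\frac s\mu\int_0^1(\pa_\tau\Phi)(x,t,\sigma s/\mu)\,d\sigma=O_\infty(1/\mu).
\]
Let $k_1=(1,0)$, $k_2=(1,1)$, $I_1=(0,\frac12)$ and $I_2=(\frac12,1)$. Define
\[
\phi(x,t,s)=k_j\cdot\Phi(x,t,s/\mu)\qquad\text{for }s\in I_j .
\]
For $s\in I_j$ we then have
\begin{equation}\label{phase}
(\pa_t^\mu+u\cdot\na)\phi=0,\qquad \phi=k_j\cdot x+O_\infty(1/\mu).
\end{equation}
In particular $1/2\le|\na\phi|\le2$ for large $\la$. The function $e^{i\la\phi}$ is defined on $\T^2_\nu$, because $\la\nu\in\N$.

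\subsection{The amplitude}
Put $H(\xi)=\xi\odot\xi/(4|\xi|)$. The matrices
\[
H(k_1)=\frac18\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H(k_2)=\frac1{4\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
form a basis of $\cS$. Fix a constant matrix $M\in\cS$, depending only on $C_0$, such that both coordinates of $M-R/\de$ in this basis are everywhere at least $2$. Fix also $g\in C_c^\infty(I_1\cup I_2)$ with $\int_{I_1}g^2=\int_{I_2}g^2=1$. By \eqref{phase},
\[
H_j(x,t):=\int_{I_j}g(s)^2H(\na\phi(x,t,s))\,ds=H(k_j)+O_\infty(1/\mu).
\]
For large $\la$, Cramer's rule therefore gives functions $c_j(x,t)$ with
\[
M-R/\de=c_1H_1+c_2H_2,\qquad c_j\ge1,\qquad c_j=O_\infty(1).
\]
Take $\chi(t)=O_\infty(1)$ equal to $1$ for $|t|\le T$ and to $0$ for $|t|\ge T+1$, and set
\[
a(x,t,s)=\chi(t)g(s)\sqrt{c_j(x,t)}\qquad\text{for }s\in I_j .
\]
We extend $a$ and $\phi$ periodically in $s$. The jumps of $\phi$ at $s\in\frac12\Z$ do no harm, since $a$ vanishes near these values. Clearly $a=O_\infty(1)$. As $\chi^2R=R$, the field
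\begin{equation}\label{S0}
S_0:=\de a^2H(\na\phi)+R-\de\chi^2M\qquad\text{satisfies}\qquad S_0=O_\infty(\de),\quad\int_0^1S_0\,ds=0 .
\end{equation}

\subsection{The wave}
Let $p$ be a smooth real radial function, equal to $1$ on $\{1/2\le|\xi|\le2\}$ and supported in $\{1/3\le|\xi|\le3\}$. Define
\[
V=\frac\mu\la\,p(-i\na/\la)\big(a\cos\la\phi\big).
\]
From \eqref{kernel}, \eqref{phase} and lemma \ref{lem.mult}(i) we get
\begin{equation}\label{Vest}
\|V\|_N\lesssim\mu\la^{N-1},\qquad [V]\lesssim\|V\|_0\lesssim\mu/\la .
\end{equation}

\begin{lem}[Oscillation error]\label{lem.osc}
We have $\cD Q(V,V)=\cD\big(\de a^2H(\na\phi)+E_1\big)$ with $E_1=O_0(\de/\la)$.
\end{lem}

\begin{proof}
For $y\ge0$, the symbol $m_y(\xi)=i\xi e^{-y|\xi|}p(\xi)$ defines a real operator and satisfies $\|m_y\|_5\lesssim e^{-y/4}$. Since $p(\na\phi)=1$, lemma \ref{lem.micro} gives
\[
\na e^{-y\La/\la}V=\mu\Re\Big(m_y(-i\na/\la)\big(ae^{i\la\phi}\big)\Big)=-\mu a\,e^{-y|\na\phi|}\sin(\la\phi)\,\na\phi+O_0\big(\mu\la^{-1}e^{-y/4}\big).
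\]
Substituting $z=y/\la$ in the definition of $Q$, we obtain
\[
Q(V,V)=\de a^2\sin^2(\la\phi)\frac{\na\phi\odot\na\phi}{2|\na\phi|}+O_0(\de/\la)=\de a^2(1-\cos2\la\phi)H(\na\phi)+O_0(\de/\la).
\]
To leading order, the oscillating part is a trace-free Hessian. Indeed,
\[
b=\frac{\de a^2\cos2\la\phi}{16\la^2|\na\phi|}\qquad\text{satisfies}\qquad(\na\odot\na)b=-\de a^2\cos(2\la\phi)H(\na\phi)+O_0(\de/\la).
\]
We may thus take $E_1=Q(V,V)-\de a^2H(\na\phi)-(\na\odot\na)b$.
\end{proof}

\begin{lem}[Linear error]\label{lem.lin}
We have $\pa_t^\mu\La V+2\cD Q(\psi,V)=\cD E_2$ with $E_2=O_0(\de/\la)$.
\end{lem}

\begin{proof}
By polarization of \eqref{Qid}, the left side equals
\[
G=(\pa_t^\mu+u\cdot\na)\La V+\na^\perp V\cdot\La\na\psi .
\]
Lemma \ref{lem.micro} with $m(\xi)=|\xi|p(\xi)$ gives $\La V=\mu\Re(\tilde ae^{i\la\phi})$, where $\tilde a=O_\infty(1)$. By \eqref{phase}, the operator $\pa_t^\mu+u\cdot\na$ falls only on $\tilde a$, so the first term of $G$ is $O_0(\mu^2)$. The second is $O_0(\mu)$ by \eqref{Vest} and lemma \ref{lem.mult}(ii).

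The spectrum of $V$ lies in $\{\la/3\le|\xi|\le3\la\}$ and that of $\psi$ in the unit ball. Hence $G$ has spectrum in $\{\la/4\le|\xi|\le4\la\}$. By lemma \ref{lem.mult}(i), $E_2=\cD^{-1}G=O_0(\mu^2/\la^2)$.
\end{proof}

\subsection{The corrector}
It remains to remove $S_0$. For $\cS$-valued $\rho(x,t,s)$, define
\[
\cB\rho=\La^{-1}\cD\rho,\qquad \cL\rho=\pa_t\rho+2Q(\psi,\cB\rho).
\]
These definitions are made so that
\begin{equation}\label{intertwine}
\pa_t^\mu\La\cB\rho+2\cD Q(\psi,\cB\rho)=\cD(\mu\pa_s\rho+\cL\rho).
\end{equation}
The multipliers $\cB$ and $\na\cB$ are homogeneous of degrees $1$ and $2$, and $(1+z)^{-2}$ is integrable. So lemma \ref{lem.mult}(ii), the bound in \eqref{Qid} and the Leibniz rule yield
\begin{equation}\label{Lest}
\|\cB\rho\|_N\lesssim\|\rho\|_{N+3},\qquad [\cB\rho]\lesssim\|\rho\|_3,\qquad \|\cL\rho\|_N\lesssim\|\rho\|_{N+3}.
\end{equation}
Since $\psi$ does not depend on $s$, the operator $\cL$ preserves the property of having zero mean in $s$. For a field $S$ with this property, let $\pa_s^{-1}S$ be its periodic primitive in $s$ with zero mean. Then $\|\pa_s^{-1}S\|_N\lesssim\|S\|_N$.

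Let $J=\lceil1/\ep\rceil$. Starting from the field $S_0$ in \eqref{S0}, define
\[
\rho_n=-\mu^{-1}\pa_s^{-1}S_n,\qquad S_{n+1}=\cL\rho_n\qquad(0\le n<J),\qquad\qquad W=\cB\sum_{n=0}^{J-1}\rho_n .
\]

\begin{lem}\label{lem.corr}
We have $\pa_t^\mu\La W+2\cD Q(\psi,W)=\cD(S_J-S_0)$, and
\[
S_J=O_0(\de/\la),\qquad W=O_\infty(\mu/\la),\qquad [W]\lesssim\mu/\la .
\]
\end{lem}

\begin{proof}
By construction $\mu\pa_s\rho_n+\cL\rho_n=S_{n+1}-S_n$, so the identity follows by summing \eqref{intertwine}. By \eqref{S0}, \eqref{Lest} and induction on $n$, both $\rho_n$ and $S_{n+1}$ have zero mean in $s$ and are $O_\infty(\de\mu^{-n-1})$. The estimates follow from \eqref{Lest}, because $\mu^J\ge\la$ and $\de/\mu=\mu/\la$.
\end{proof}

\subsection{Proof of proposition \ref{prop.pert}}
Set
\[
v=V+W,\qquad R'=E_1+E_2+S_J+Q(W,W+2V).
\]
Adding the identities of lemmas \ref{lem.osc}, \ref{lem.lin} and \ref{lem.corr}, we find
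\[
\pa_t^\mu\La v+\cD\big(2Q(\psi,v)+Q(v,v)+R\big)=\cD R'+\cD\big(\de a^2H(\na\phi)+R-S_0\big)=\cD R' .
\]
The last step uses \eqref{S0} and the fact that $\de\chi^2M$ does not depend on $x$. By \eqref{Qid}, \eqref{Vest} and lemma \ref{lem.corr},
\[
\|Q(W,W+2V)\|_0\lesssim\|\na W\|_0\big([W]+[V]\big)\lesssim\mu^2/\la^2=\de/\la .
\]
Thus $R'=O_0(\de/\la)$, and also $\|v\|_N\lesssim\mu\la^{N-1}$ in the variables $(x,t,s)$. The function $v$ has zero spatial mean. Both $v$ and $R'$ are smooth, and they vanish for $|t|\ge T+1$ because $a$ and $S_0$ do and every operation above is local in $t$.

Finally put $s=\mu t$. This substitution commutes with all operators in $x$ and turns $\pa_t^\mu$ into the time derivative. We obtain \eqref{pert-eq} and \eqref{pert-est}. \qed

\section{Proof of the main inductive proposition}\label{sec-close}

Fix $q$ and let
\[
\kappa=\la_{q+1}/\la_q,\qquad \mu=\kappa^\ep,\qquad \la=\kappa^{1-\ep},\qquad \nu=\mu\la_q,\qquad \omega=A_q\nu .
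\]
Then $\la^\ep\le\mu\le\la$ and $\la\nu=\la_{q+1}\in\N$. Since $\kappa\ge\la_q^\ep$, both $\mu$ and $\la$ tend to infinity with $\la_0$, uniformly in $q$. We also have
\begin{equation}\label{param}
A_{q+1}=\mu^2A_q,\qquad \de_{q+1}=\frac{A_q^2}{\nu}\cdot\frac{\mu^2}{\la},\qquad \mu^{-L}\le\la_q^{-3}.
\end{equation}

\subsection{Mollification}
Choose a real Schwartz function $\eta_1$ on $\R^2$ whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Choose $\eta_2\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\dots,L-1$. Put
\[
\bar f(x,t)=\iint\eta_1(y)\eta_2(\tau)\,f(x-y/\nu,\,t-\tau/\omega)\,dy\,d\tau .
\]
Differentiating the kernel, and using Taylor's formula, we get
\begin{equation}\label{moll}
\|\pa_x^\alpha\pa_t^j\bar f\|_0\lesssim\nu^{|\alpha|}\omega^j\|f\|_0\quad\text{for all }\alpha,j,\qquad\qquad
\|f-\bar f\|_0\lesssim\max_{|\alpha|+j=L}\frac{\|\pa_x^\alpha\pa_t^jf\|_0}{\nu^{|\alpha|}\omega^j}.
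\end{equation}
Write $Q_q=Q(\psi_q,\psi_q)$. By \eqref{Qcrude} and the Leibniz rule, $Q_q$ obeys the bounds that \eqref{ind-psi} gives for $\na\psi_q$, with an extra factor $\lesssim A_q$. Since $\la_q/\nu=A_q\la_q/\omega=1/\mu$, it follows from \eqref{param} and \eqref{moll} that
\begin{equation}\label{mollerr}
\|\na(\psi_q-\bar\psi_q)\|_0\lesssim A_q\la_q^{-3},\qquad \|Q_q-\bar Q_q\|_0\lesssim A_q^2\la_q^{-3}.
\end{equation}
Mollifying \eqref{relax} gives
\begin{equation}\label{molleq}
\pa_t\La\bar\psi_q+\cD Q(\bar\psi_q,\bar\psi_q)=\cD(\bar R_q+E),\qquad E=Q(\bar\psi_q-\psi_q,\bar\psi_q+\psi_q)+Q_q-\bar Q_q .
\end{equation}
By \eqref{Qcrude} and \eqref{mollerr}, $\|E\|_0\lesssim A_q^2\la_q^{-3}$.

\subsection{Rescaling}
Define $\psi$ and $R$ on $\T^2_\nu\times\R$ by
\[
\bar\psi_q(x,t)=\frac{A_q}\nu\,\psi(\nu x,\omega t),\qquad \bar R_q(x,t)=\frac{A_q^2}\nu\,R(\nu x,\omega t).
\]
The spectrum of $\psi$ lies in the unit ball. By \eqref{ind-psi}, \eqref{ind-R}, \eqref{param} and \eqref{moll}, we have $\|\na\psi\|_N\le C_N$ and $\|R\|_N\le C_N\mu^2/\la$ for all $N$. The constants $C_N$ depend only on $\eta_1$ and $\eta_2$, and hence only on $\ep$ and $N$. So for large $\la_0$ we may apply proposition \ref{prop.pert} with $T=\omega(2-\la_q^{-1})+1$. With the resulting $v$ and $R'$, set
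\[
v_{q+1}(x,t)=\frac{A_q}\nu\,v(\nu x,\omega t),\qquad \psi_{q+1}=\bar\psi_q+v_{q+1},\qquad R_{q+1}(x,t)=E(x,t)+\frac{A_q^2}\nu\,R'(\nu x,\omega t).
\]
Under this scaling, every term of \eqref{pert-eq} acquires the same factor $A_q^2\nu$. Adding the rescaled identity to \eqref{molleq} shows that $(\psi_{q+1},R_{q+1})$ solves \eqref{relax}.

\subsection{Conclusion}
In each norm estimate below we gain a negative power of $\mu$. This absorbs the finitely many implicit constants once $\la_0$ is large.

\emph{The stream function.} From \eqref{pert-est}, \eqref{param} and \eqref{moll}, using $\nu\le\la_{q+1}$,
\begin{align*}
\|\pa_x^\alpha\pa_t^jv_{q+1}\|_0&\lesssim\mu^{-1}A_{q+1}\la_{q+1}^{|\alpha|-1}(A_{q+1}\la_{q+1})^j,\\
\|\pa_x^\alpha\pa_t^j\na\bar\psi_q\|_0&\lesssim\mu^{-2}A_{q+1}\la_{q+1}^{|\alpha|}(A_{q+1}\la_{q+1})^j .
\end{align*}
This proves \eqref{ind-psi} at stage $q+1$. The function $\psi_q-\bar\psi_q$ has zero mean and $\la_{q+1}\le\la_q^2$, so \eqref{mollerr} gives
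\[
\|\psi_q-\bar\psi_q\|_0\lesssim\|\na(\psi_q-\bar\psi_q)\|_0\lesssim\mu^{-2}A_{q+1}/\la_{q+1}.
\]
Together with the bound on $v_{q+1}$, this proves \eqref{incr}.

\emph{The stress.} We have $\de_{q+1}/\la\ge A_q^2\la_q/\la_{q+1}^2\ge A_q^2\la_q^{-3}$. Hence \eqref{pert-est} and the bound on $E$ give $\|R_{q+1}\|_0\lesssim\de_{q+1}/\la$. Since $\la_{q+2}/\la_{q+1}$ is comparable to $\kappa^{1+\ep}$,
\[
\frac{\de_{q+2}}{\de_{q+1}}=\kappa^{2\ep}\Big(\frac{\la_{q+2}}{\la_{q+1}}\Big)^{2\ep-1}\gtrsim\kappa^{2\ep+(1+\ep)(2\ep-1)}\ge\kappa^{3\ep-1}=\frac{\mu^2}{\la}.
\]
Therefore $\|R_{q+1}\|_0\lesssim\mu^{-2}\de_{q+2}$, which proves \eqref{ind-R} at stage $q+1$.

\emph{The support.} Both $\psi_{q+1}$ and $R_{q+1}$ vanish for $|t|\ge2-\la_q^{-1}+2/\omega$. For large $\la_0$ we have $2/\omega\le1/(2\la_q)\le\la_q^{-1}-\la_{q+1}^{-1}$, which proves \eqref{ind-supp} at stage $q+1$.

This completes the proof of proposition \ref{prop.main}, and with it that of theorem \ref{thm.main}. \qed

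\begin{thebibliography}{99}

\bibitem{BDLSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr. and V. Vicol, \emph{Onsager's conjecture for admissible weak solutions}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{BSV} T. Buckmaster, S. Shkoller and V. Vicol, \emph{Nonuniqueness of weak solutions to the SQG equation}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{BHP} A. Bulut, M. K. Huynh and S. Palasek, \emph{Non-uniqueness up to the Onsager threshold for the forced SQG equation}, preprint (2023).

\bibitem{CL} A. Cheskidov and X. Luo, \emph{Nonuniqueness of weak solutions for the transport equation at critical space regularity}, Ann. PDE 7 (2021).

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994).

\bibitem{DGR} M. Dai, V. Giri and R.-O. Radu, \emph{An Onsager-type theorem for SQG}, arXiv:2407.02582.

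\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013).

\bibitem{GS} M. Giardi and L. Sz\'ekelyhidi Jr., \emph{Onsager's conjecture for ideal magnetohydrodynamics}, arXiv:2609.19506.

\bibitem{GR} V. Giri and R.-O. Radu, \emph{The Onsager conjecture in 2D: a Newton-Nash iteration}, Invent. Math. 238 (2024).

\bibitem{HPGS} I. Held, R. Pierrehumbert, S. Garner and K. Swanson, \emph{Surface quasi-geostrophic dynamics}, J. Fluid Mech. 282 (1995).

\bibitem{Isbook} P. Isett, \emph{H\"older continuous Euler flows in three dimensions with compact support in time}, Annals of Mathematics Studies 196, Princeton University Press, 2017.

\bibitem{Is} P. Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. 188 (2018).

\bibitem{IL} P. Isett and S. Looi, \emph{A proof of Onsager's conjecture for the SQG equation}, arXiv:2407.02578.

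\bibitem{IM} P. Isett and A. Ma, \emph{A direct approach to nonuniqueness and failure of compactness for the SQG equation}, Nonlinearity 34 (2021).

\bibitem{IV} P. Isett and V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE 1 (2015).

\bibitem{No} M. Novack, \emph{Nonuniqueness of weak solutions to the 3 dimensional quasi-geostrophic equations}, SIAM J. Math. Anal. 52 (2020).

\bibitem{Zh} X. Zhao, \emph{An Onsager-type theorem for general 2D active scalar equations}, arXiv:2412.11094.

\end{thebibliography}

\end{document}
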